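# Superpolynomial Lower Bounds for Parametric Knapsack with Small Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the parametric knapsack problem, in which profits are affine functions of a real parameter and an optimal packing is required for every parameter value. With $n$ items and capacity $W$, a single value is handled in $O(nW)$ operations. Eben-Chaime's algorithm handles all values in $O(knW)$ operations, where $k$ is the number of linear pieces of the optimal profit. Our main result is that $k$ is not bounded by any polynomial in $n$ and $W$, for either the 0/1 or the unbounded problem. Hence no algorithm lists the optimal packings in pseudo-polynomial time. We complement this with an upper bound of $n\cdot W^{O(\log\log W)}$ for the unbounded problem. The construction combines the non-rigidity of Fourier matrices, due to Dvir and Liu, with a way of making one linear equation enforce many. It also gives superpolynomial lower bounds for Gomory's group problem and for Gröbner walks on zero-dimensional lattice ideals.

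## 1 Introduction

We determine whether a knapsack with small weights can have superpolynomially many optimal packings as its profits move along a line. The answer is that it can.

**Parametric Knapsack.** An instance has a capacity $W$ and $n$ items. Item $i$ has a positive integer weight $w_i$ and a profit $p_i+\lambda q_i$. The optimal profit is
$$K(\lambda):=\max\{(p+\lambda q)\cdot x \;:\; w\cdot x\le W,\ x\in\{0,1\}^n\}.$$
The *unbounded* version $K^\infty(\lambda)$ allows all $x\in\mathbb Z_{\ge0}^n$. Both functions are convex and piecewise linear, and solving the problem means giving an optimal packing for each linear piece. For $\lambda>0$, the pieces correspond to the extreme supported points of the bi-objective knapsack problem with objectives $p$ and $q$.

**Dependence on the Capacity.** Carstensen [3] constructed instances with $2^{\Omega(\sqrt n)}$ pieces. Knapsack, however, is only weakly NP-hard, so the natural standard of efficiency is a bound polynomial in $n$ and $W$. Eben-Chaime's algorithm [7] takes $O(knW)$ operations for $k$ pieces. The parametric problem is therefore pseudo-polynomial exactly when $k\le\operatorname{poly}(n,W)$.

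Known bounds do not decide this. Gusfield's bound for parametric shortest paths [13], applied to the dynamic programming graph, gives $k\le(nW)^{O(\log n)}$. It follows that Carstensen's instances have enormous capacity. Her superpolynomial lower bound for shortest paths [4, 19] uses a carefully designed graph. The knapsack graph is much more restricted, since an item has the same profit wherever it is added. We know of no earlier family of knapsack instances with $k$ superpolynomial in $nW$.

### 1.1 Our Results

The main result rules out every polynomial bound.

**Theorem 1.1** (Lower Bound for Parametric Knapsack; see Theorem 3.1)**.** *For every $C>0$ there is an instance with positive integer data and $nW\ge2$ in which both $K$ and $K^\infty$ have at least $(nW)^C$ pieces.*

The theorem is unconditional. It shows that Eben-Chaime's algorithm is not pseudo-polynomial, and that no other algorithm that lists the pieces is. The same applies to listing the extreme supported points of a bi-objective knapsack. The profits in our instances are large. This is unavoidable, since distinct pieces have distinct slopes $q\cdot x$.

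For the unbounded problem, we show that the exponent can grow only very slowly.

**Theorem 1.2** (Upper Bound; see Theorem A.1)**.** *The function $K^\infty$ has at most $n\cdot W^{O(\log\log W)}$ pieces.*

The lower bound carries over to two other settings.

**Corollary 1.3** (Groups and Gröbner Fans; see Corollary 3.6)**.** *No polynomial in $n$ and $M$ bounds the number of pieces of Gomory's group problem with $n$ variables over $\mathbb Z_M$. No such polynomial bounds the number of Gröbner cones needed to cover a line segment, for lattice ideals of degree at most $M$ in $n$ variables.*

Thus a Gröbner walk [5] along a prescribed segment can take superpolynomially many steps, although the FGLM algorithm [8] converts bases of such ideals in $\operatorname{poly}(n,M)$ operations.

We do not determine the exact growth rate. Our proof gives no explicit rate for the exponent in Theorem 1.1, and we prove Theorem 1.2 only for the unbounded problem.

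### 1.2 Technical Contributions

As in the shortest-path constructions [4, 19], we make the optimal solution spell out the digits of $\lambda$. Take $D$ digits $z_a$ from an alphabet $\Gamma$, integers $e_1<\dots<e_D$, and a small $\epsilon>0$. Each of the $|\Gamma|^D$ digit strings is the unique minimizer of
$$\Big(\sum_a\epsilon^{e_a}z_a-\lambda\Big)^2$$
for some $\lambda$. Once the term $\lambda^2$ is dropped, this objective is affine in $\lambda$.

A knapsack can express a sum of terms, each depending on one block of variables and on some shared linear forms, subject to some linear equations. If block size, number of forms and number of equations are all at most $\kappa$, then $nW\le|\Gamma|^{O(\kappa)}$ suffices for a suitable $\Gamma$ (Lemma 3.2). So we need $\kappa=o(D)$, and there are two obstacles.

The first is that every pair of digits interacts, with coefficient $\epsilon^{e_a+e_b}$. We choose the exponents so that the lower triangle of this matrix splits into Hankel blocks. Since Fourier matrices are not rigid [6], the triangle is a sparse matrix plus a low-rank part, and the low-rank part needs only $o(D)$ shared forms. Crucially, these forms do not depend on $\epsilon$, and the sparse entries are small (Lemma 3.4).

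The second obstacle is that sparse interactions need not fit into disjoint blocks. Digits must be copied, and one consistency equation per digit would already cost $D$ equations. We let $L$ digits share one equation. Earlier digits have higher priority, and later users of the equation pay a charge that cancels their effect on the earlier ones. To compute this charge, a block recomputes the earlier digits from $\lambda$, which requires further copies. This process ends after $L$ rounds, so sparsity keeps the blocks small.

### 1.3 Related Work

Approximation schemes for parametric knapsack appear in [11, 14], and [20] surveys parametric optimization. For shortest paths, the worst-case number of pieces is $n^{\Theta(\log n)}$ [4, 13, 19], even in planar graphs [10]. Such counts are also studied as shadows of polytopes [15].

The $\tau$-conjecture for Newton polygons [16] would have implied $k\le\operatorname{poly}(n,W)$. Indeed, $\sum_{w\cdot x\le W}X^{p\cdot x}Y^{q\cdot x}$ is a sum of coefficients of $\prod_i(1+X^{p_i}Y^{q_i}Z^{w_i})$, viewed as a polynomial in $Z$. By interpolation, it is a sum of $O(nW)$ products of binomials. That conjecture was recently disproved [21]. A counterexample to it may use arbitrary cancellations, so it does not by itself yield a knapsack instance, and we do not use that work.

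The one substantial result we use without proof is the theorem of Dvir and Liu [6], which builds on work of Alman and Williams [1]. We also use their argument for passing from Fourier to Hankel matrices. Several smaller devices are borrowed as well:

- the splitting of a triangular matrix, from on-line multiplication [9];
- alphabets nearly closed under given real multipliers, from real interference alignment [18];
- forcing equality through a mean and a sum of squares, from Behrend [2];
- aggregation of equations, which goes back to Mathews [17].

Theorem 1.2 combines Gomory's irreducibility argument [12] with Gusfield's halving recursion [13].

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and logarithms are to base 2. Our construction passes through the following intermediate model.

**Definition 2.1** (Block System)**.** A *block system* consists of a finite set of variables partitioned into blocks, a list $h$ of *shared forms*, and a list $g$ of *constraint forms*. All forms are linear in the variables and have real coefficients. The system has *width* at most $\kappa$ if each block and each of the two lists has at most $\kappa$ members.

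**Definition 2.2** (Objective and Exposed Assignments)**.** Fix a block system and a finite set $\Gamma\subset\mathbb R$. An assignment $v$ of values in $\Gamma$ to the variables is *feasible* if $g(v)=0$. An *objective* is a function
$$\Phi(v,\lambda)=\sum_{\text{blocks }B}\varphi_B\big(v_B,\,h(v),\,\lambda\big),$$
where $v_B$ is the restriction of $v$ to $B$, and each $\varphi_B$ is affine in $\lambda$ and otherwise arbitrary. A feasible assignment is *exposed* if it is the unique feasible minimizer of $\Phi(\cdot,\lambda)$ for some $\lambda$.

**Non-Rigidity.** Let $F_N=(\omega^{ij})_{0\le i,j<N}$, where $\omega=e^{2\pi\mathrm i/N}$.

**Theorem 2.3** (Dvir and Liu [6])**.** *For all $\gamma,\delta>0$ and all sufficiently large $N$, there are complex matrices $S$ and $T$ with $F_N=S+T$, such that $\operatorname{rank}T\le\delta N$ and $S$ has at most $N^\gamma$ nonzero entries in each row and each column.*

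They prove the stronger rank bound $N/\exp(\gamma^{c_1}(\log N)^{c_2})$, for absolute constants $c_1,c_2>0$.

## 3 Lower Bound for Parametric Knapsack

This section proves the following precise form of the main result.

**Theorem 3.1** (Many Optimal Packings)**.** *For every $C>0$ there is an instance with positive integer data and $nW\ge2$, together with at least $(nW)^C$ distinct vectors in $\{0,1\}^n$, such that each of these vectors is the unique optimum of both the 0/1 and the unbounded problem at some $\lambda>0$.*

A packing that is uniquely optimal at $\lambda$ stays so near $\lambda$, and no other packing has the same profit line. So these vectors give distinct pieces, and Theorem 1.1 follows.

The proof has two ingredients.

**Encoding Block Systems.** The first turns a block system into a knapsack. It is proved in Section 3.3.

**Lemma 3.2** (Encoding)**.** *For every block system of width at most $\kappa$, where $\kappa\ge1$, there is a finite set $\Gamma\subset\mathbb R$ with the following property. For every objective $\Phi$, there are a capacity $W$ and $n$ items, with positive integer weights and real costs affine in $\lambda$, such that:*

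1. *$2\le nW\le|\Gamma|^{12\kappa}$.*
2. *Every multiset of items of total weight exactly $W$ is a set.*
3. *These sets are in bijection with the feasible assignments, and the set corresponding to $v$ has total cost $\Phi(v,\lambda)$.*

**Narrow Systems.** The second is the heart of the argument, and is proved in Section 3.1. The order of quantifiers matters: the system is fixed before the alphabet.

**Theorem 3.3** (Narrow Systems with Many Exposed Assignments)**.** *For every integer $L\ge1$ there are a positive multiple $D$ of $L$ and a block system of width at most $D/L$ with the following property. For every finite $\Gamma\subset\mathbb R$, some objective has at least $|\Gamma|^D$ exposed assignments.*

**Putting It Together.**

*Proof of Theorem 3.1.* Let $L=\lceil12C\rceil$, and take the system of Theorem 3.3. Take $\Gamma$ from Lemma 3.2 with $\kappa=D/L$. Then take the objective that Theorem 3.3 provides for this $\Gamma$, and encode it by Lemma 3.2. We obtain at least
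$$|\Gamma|^D\ge(nW)^{L/12}\ge(nW)^C$$
sets of items. Each is the unique cheapest multiset of weight exactly $W$ at some value of $\lambda$. Designate one such value for each set.

Uniqueness amounts to finitely many strict inequalities. We may therefore perturb the cost coefficients to rationals and scale them to integers. After translating $\lambda$ by an integer, all designated values are positive.

Give item $i$ the profit $\Omega(1+\lambda)w_i-\operatorname{cost}_i(\lambda)$, for a large integer $\Omega$. Then $p_i$ and $q_i$ are positive integers. There are finitely many multisets of weight at most $W$. So for large $\Omega$, at every designated value, each multiset of weight $W$ is more profitable than each lighter one. Among those of weight $W$, the cheapest is the most profitable. ∎

### 3.1 Constructing the Narrow System

Each digit will have copies of two kinds. A *deciding* copy finds its value by comparing $\lambda$ with the earlier digits. A *listening* copy receives its value through a constraint. The following lemma, proved in Section 3.2, shows that a deciding copy needs direct access to only a few earlier digits, which we call its *parents*.

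**Lemma 3.4** (Structural Lemma)**.** *For every integer $L\ge1$ there are a positive multiple $D$ of $L$, integers $e_1<\dots<e_D$, sets $\operatorname{Pa}(b)\subseteq[b-1]$ for $b\in[D]$, a real $D\times\rho$ matrix $U$, and numbers $\Delta,c_0\ge1$, such that:*

1. *$|\operatorname{Pa}(b)|\le\Delta$ for all $b$, and both $2\rho$ and $2L(L\Delta)^L$ are at most $D/L$.*
2. *For $\epsilon\in(0,1)$, let $A_{b,a}=\epsilon^{e_a+e_b}$ if $a<b$, and $A_{b,a}=0$ otherwise. There are real matrices $E,G,H$, depending on $\epsilon$, with*
$$A=E+UG+HU^{\mathsf T},$$
*where $E_{b,a}=0$ for $a\notin\operatorname{Pa}(b)$, and $|E_{b,a}|\le c_0\,\epsilon^{2e_a+1}$ for all $a,b$.*

*Proof of Theorem 3.3.* Apply Lemma 3.4 and put $c=D/L$. We call the elements of $[D]$ *digits*. The *level* of digit $b$ is $\lceil b/c\rceil\in[L]$, and its *channel* is its residue class modulo $c$. Let $\operatorname{Pre}(b)$ be the set of digits $a<b$ in the same channel. There are fewer than $L$ of them, and all have lower level than $b$.

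**Blocks.** There is one block for each $j\in[D]$. Define
$$X_0=\{j\}\cup\operatorname{Pre}(j),\qquad Y_t=\bigcup_{a\in X_t}\operatorname{Pa}(a),\qquad X_{t+1}=\bigcup_{a\in Y_t}\operatorname{Pre}(a),$$
and let $X(j)=\bigcup_tX_t$ and $Y(j)=\bigcup_tY_t$. By construction:

- **(B1)** $j\in X(j)$ and $\operatorname{Pre}(j)\subseteq X(j)$.
- **(B2)** If $a\in X(j)$, then $\operatorname{Pa}(a)\subseteq Y(j)$.
- **(B3)** If $a\in Y(j)$, then $\operatorname{Pre}(a)\subseteq X(j)$.

Applying $\operatorname{Pa}$ never raises the level, and applying $\operatorname{Pre}$ lowers it. Hence $X_L=\emptyset$. Also $|X_t|\le L(L\Delta)^t$ and $|Y_t|\le\Delta|X_t|$, so
$$|X(j)|+|Y(j)|\le 2L(L\Delta)^L\le D/L.$$

Block $j$ contains a deciding variable $x_{j,a}$ for each $a\in X(j)$, and a listening variable $y_{j,a}$ for each $a\in Y(j)$. We write $r_a:=x_{a,a}$ for the *master* copy of digit $a$.

**Forms.** For each digit $a$, put
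$$\sigma_a=\sum_{j:\,a\in X(j)}x_{j,a},\qquad d_a=\sum_{j:\,a\in Y(j)}(y_{j,a}-r_a).$$
The shared forms are the $2\rho$ coordinates of $U^{\mathsf T}r$ and $U^{\mathsf T}\sigma$. There is one constraint for each channel:
$$\sum_{a\text{ in the channel}}d_a=0.\tag{1}$$
The width is thus at most $D/L$. Nothing so far depends on $\Gamma$ or $\epsilon$.

**The Objective.** Now fix $\Gamma$; we may assume $|\Gamma|\ge2$. Let $\epsilon\in(0,1)$, and take $E,G,H$ from Lemma 3.4. Define
$$P_b=\sum_{j:\,b\in X(j)}x_{j,b}\left[\tfrac12\epsilon^{2e_b}x_{j,b}+\epsilon^{e_b}\Big(\sum_{a<b}\epsilon^{e_a}r_a-\lambda\Big)+\sum_{a\in\operatorname{Pa}(b)}E_{b,a}\,(y_{j,a}-r_a)\right],$$
$$Q_a=\sum_{j:\,a\in Y(j)}\big(y_{j,a}^2-r_a^2\big)+2\sum_{b:\,a\in\operatorname{Pre}(b)}\ \sum_{j:\,b\in Y(j)}\big(x_{j,a}\,y_{j,b}-x_{b,a}\,r_b\big),$$
$$\Phi=\sum_{b\in[D]}\big(P_b+\epsilon^{2e_b+1/2}\,Q_b\big).$$
All variables that appear here exist, by (B1)–(B3).

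We check that $\Phi$ is an objective in the sense of Definition 2.2. Every monomial of $Q_a$ uses variables from a single block; recall that $r_b$ lies in block $b$. The same holds for the monomials $x_{j,b}^2$, $\lambda x_{j,b}$ and $x_{j,b}y_{j,a}$ of $P_b$. The remaining terms of $\sum_bP_b$ add up to
$$\sigma^{\mathsf T}(A-E)\,r=(U^{\mathsf T}\sigma)^{\mathsf T}Gr+\sigma^{\mathsf T}H\,(U^{\mathsf T}r).$$
Given the values of the shared forms, the right-hand side is linear in the variables. It therefore splits into a sum over blocks.

**Sharing a Channel.** The second sum in $Q_a$ is the charge paid by later users of the channel. Its effect is as follows.

**Claim 3.5.** *Consider a feasible assignment in which all deciding copies of digit $a$ have the same value $t$, and $d_{a'}=0$ for all $a'\in\operatorname{Pre}(a)$. Then $Q_a=\sum_{j:\,a\in Y(j)}(y_{j,a}-t)^2$.*

*Proof.* The second term of $Q_a$ equals $2t\sum_{b:\,a\in\operatorname{Pre}(b)}d_b$. By (1) and the hypothesis, this is $-2td_a$. Since $r_a=t$,
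$$Q_a=\sum_{j:\,a\in Y(j)}\big(y_{j,a}^2-t^2-2t(y_{j,a}-t)\big)=\sum_{j:\,a\in Y(j)}(y_{j,a}-t)^2.\qquad∎$$

**Exposing Every Digit String.** For $z\in\Gamma^D$, let $v^z$ give the value $z_a$ to every copy of digit $a$. It is feasible, because every $d_a$ vanishes. We show that, for small $\epsilon$, it is the unique minimizer at
$$\lambda=\lambda_z:=\sum_a\epsilon^{e_a}z_a.$$
Below, constants in $O(\cdot)$ depend on $\Gamma$ and on the data fixed in Lemma 3.4, but not on $\epsilon$, $z$ or the assignment. Let $\tau>0$ be the least distance between two elements of $\Gamma$.

Let $v\ne v^z$ be feasible. Let $b$ be the smallest digit that has a copy whose value in $v$ is not $z_b$. We compare $v$ and $v^z$ term by term.

*Digits $a<b$.* The term $P_a$ involves only copies of digits up to $a$, so it is equal in the two assignments. By Claim 3.5, $Q_a=0$ in both.

*Digits $b'>b$.* In both assignments, $r_a=z_a$ for all $a<b$. Hence
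$$\sum_{a<b'}\epsilon^{e_a}r_a-\lambda_z=O(\epsilon^{e_b}).$$
The term $E_{b',a}(y_{j,a}-r_a)$ vanishes for $a<b$. For $a\ge b$ it is $O(\epsilon^{2e_b+1})$, by Lemma 3.4. Since $e_{b'}\ge e_b+1$ and $Q_{b'}=O(1)$, both $P_{b'}$ and $\epsilon^{2e_{b'}+1/2}Q_{b'}$ are $O(\epsilon^{2e_b+1})$.

Combining the two ranges gives
$$\Phi(v,\lambda_z)-\Phi(v^z,\lambda_z)=\big[P_b(v)-P_b(v^z)\big]+\epsilon^{2e_b+1/2}\big[Q_b(v)-Q_b(v^z)\big]+O(\epsilon^{2e_b+1}).\tag{2}$$

*Case 1: some deciding copy of $b$ differs from $z_b$.* In both assignments the $E$-terms of $P_b$ vanish, and
$$\sum_{a<b}\epsilon^{e_a}r_a-\lambda_z=-\epsilon^{e_b}z_b+O(\epsilon^{e_b+1}).$$
Completing the square,
$$P_b(v)-P_b(v^z)=\tfrac12\epsilon^{2e_b}\sum_{j:\,b\in X(j)}(x_{j,b}-z_b)^2+O(\epsilon^{2e_b+1}).$$
So (2) is at least $\epsilon^{2e_b}\big(\tau^2/2-O(\epsilon^{1/2})\big)$.

*Case 2: all deciding copies of $b$ equal $z_b$.* Then $P_b(v)=P_b(v^z)$, and some listening copy of $b$ differs from $z_b$. Claim 3.5 gives $Q_b(v)\ge\tau^2$ and $Q_b(v^z)=0$. So (2) is at least $\epsilon^{2e_b+1/2}\big(\tau^2-O(\epsilon^{1/2})\big)$.

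For small enough $\epsilon$, both bounds are positive for all $z$ and $v$. Hence all $|\Gamma|^D$ assignments $v^z$ are exposed. ∎

### 3.2 Proof of the Structural Lemma

*Proof of Lemma 3.4.* Let $u=3L+1$ and $\delta=1/(2L\cdot3^u)$. Let $s$ be a large multiple of $L$, and put $D=s^u$. Identify $[D]$ with the strings $a=(a_1,\dots,a_u)\in\{0,\dots,s-1\}^u$ in lexicographic order. Define
$$N_h=(3s)^{u-h},\qquad e_a=\sum_{h=1}^ua_hN_h.$$
The string $a$ is the expansion of $e_a$ in base $3s$, so the exponents are strictly increasing.

**Chunks.** An *$h$-chunk* is the set of all strings with a given prefix of length $h$. There are $s^h$ of them. Two $h$-chunks are *siblings* if their prefixes differ exactly in position $h$. For a string $a$ in an $h$-chunk, write $e_a=\beta+o_a$, where
$$\beta=\sum_{h'\le h}a_{h'}N_{h'},\qquad o_a=\sum_{h'>h}a_{h'}N_{h'}.$$
The *base* $\beta$ is common to the chunk. The *offset* $o_a$ determines $a$ within the chunk, and
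$$0\le o_a\le(s-1)\frac{N_h-1}{3s-1}\le\frac{N_h-1}{3}.\tag{3}$$

Any two distinct strings lie in sibling $h$-chunks for exactly one $h$, namely the first position where they differ. So the strict lower triangle of $A$ is partitioned into submatrices $A[I',I]$, where $I$ and $I'$ are siblings and $I$ comes first. If their bases are $\beta$ and $\beta'$, then $\beta'\ge\beta+N_h$, and
$$A_{b,a}=\epsilon^{\beta+\beta'}\,\epsilon^{o_a+o_b}\qquad(a\in I,\ b\in I').\tag{4}$$

**Choosing $U$ and the Parents.** For $h<u$ we have $N_h\ge3s$. So for large $s$, Theorem 2.3 with $\gamma=1/u$ gives $F_{N_h}=S_h+T_h$, where $\operatorname{rank}T_h\le\delta N_h$ and $S_h$ has at most $3s$ nonzero entries in each row and column. For $h=u$ we have $N_u=1$, and we take $S_u=F_1$ and $T_u=0$.

Let $V_h\subseteq\mathbb R^{N_h}$ be the real span of the real and imaginary parts of the rows of $T_h$. Its dimension is at most $2\operatorname{rank}T_h$. For each $h$-chunk $I$ and each $f\in V_h$, consider the vector in $\mathbb R^D$ that equals $f(o_a)$ at $a\in I$ and vanishes outside $I$. Let the columns of $U$ be a basis of the span of all these vectors, over all $h$ and $I$. Then
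$$\rho\le\sum_{h<u}s^h\cdot2\delta N_h\le\delta\,3^uD=\frac{D}{2L}.$$

Let $a<b$ first differ in position $h$. Put $a$ in $\operatorname{Pa}(b)$ if some row of $S_h$ is nonzero in both columns $o_a$ and $o_b$. Given $b$, there are at most $us$ choices of $h$ and of a sibling chunk, and each contributes at most $(3s)^2$ parents. So we may take $\Delta=9us^3$. For fixed $L$,
$$2L(L\Delta)^L=O(s^{3L}),\qquad D/L=s^{3L+1}/L.$$
Item 1 therefore holds for large $s$. None of these choices depends on $\epsilon$.

**Decomposing a Submatrix.** Fix $\epsilon$ and siblings $I,I'$ as in (4), and drop the subscript $h$. Let $\Theta$ be the diagonal matrix with entries
$$\theta_t=\frac1N\sum_{m=0}^{N-1}\epsilon^m\omega^{-tm}\qquad(0\le t<N).$$
Then $|\theta_t|\le1$. By (3) we have $o_a+o_b<N$, so Fourier inversion gives
$$\epsilon^{o_a+o_b}=(F_N^{\mathsf T}\Theta F_N)_{o_b,o_a}.$$
As in [6], expand
$$F_N^{\mathsf T}\Theta F_N=S^{\mathsf T}\Theta S+T^{\mathsf T}\Theta F_N+S^{\mathsf T}\Theta T.$$
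Restrict to the offsets of $I'$ and $I$, take real parts, and multiply by $\epsilon^{\beta+\beta'}$. This writes $A[I',I]$ as a sum of three real matrices, which we extend by zeros to size $D\times D$.

- Each column of $T^{\mathsf T}\Theta F_N$ is a complex combination of rows of $T$, so its real part lies in $V$. Thus the second matrix has all its columns in the column space of $U$.
- Likewise, the third matrix has all its rows in the column space of $U$.
- The first matrix vanishes at $(b,a)$ unless $a\in\operatorname{Pa}(b)$. Its entries have absolute value at most $c_0\epsilon^{\beta+\beta'}$, where $c_0$ depends only on $S_1,\dots,S_u$. By (3),
$$\beta+\beta'\ge2\beta+N\ge2\beta+2o_a+1=2e_a+1.$$

Now sum over all sibling pairs. The first matrices have disjoint supports, and their sum is $E$. The second and third matrices sum to $UG$ and $HU^{\mathsf T}$, for suitable $G$ and $H$. This proves item 2. ∎

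### 3.3 From Block Systems to Knapsack

*Proof of Lemma 3.2.* The forms have arbitrary real coefficients, so we first choose an alphabet on which they take few values.

**The Alphabet.** Let $\alpha_1,\dots,\alpha_m$ be all coefficients of the shared and constraint forms. Let $\Lambda_t$ be the additive subgroup of $\mathbb R$ generated by the products of at most $t$ of them, with repetitions allowed and including the empty product. It is a free abelian group of rank between $1$ and $(t+1)^m$. Since the rank grows polynomially in $t$, some $t$ satisfies
$$\operatorname{rank}\Lambda_{t+1}\le2\operatorname{rank}\Lambda_t.$$
Put $k=\operatorname{rank}\Lambda_t$, and fix bases of both groups. For a large integer $R$, let $\Gamma$ consist of the elements of $\Lambda_t$ whose coordinates all lie in $[R]$. Then $|\Gamma|=R^k$. Constants in $O(\cdot)$ below depend on the system and the bases, but not on $R$ or $\Phi$.

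Multiplication by $\alpha_i$ is a fixed homomorphism from $\Lambda_t$ to $\Lambda_{t+1}$. Write $h(v)=\sum_Bh_B(v_B)$ and $g(v)=\sum_Bg_B(v_B)$. Using the basis of $\Lambda_{t+1}$, we regard $h(v)$, $h_B(v_B)$ and $g_B(v_B)$ as integer vectors of length at most $2k\kappa$. Their entries have absolute value at most some $R'=O(R)$.

**Items.** Let $\ell$ be the number of blocks, and fix one block $B_1$. There is an item $(B,v_B,\eta)$ for every block $B$, every $v_B\in\Gamma^B$, and every integer vector $\eta$ of the same length as $h(v)$ with entries in $[-R',R']$. The vector $\eta$ is a guess for $h(v)$. The item costs $\varphi_B(v_B,\eta,\lambda)$, where $\eta$ is read as a tuple of elements of $\Lambda_{t+1}$. The number of items is $n=O(R^{3k\kappa})$.

Consider a multiset of exactly $\ell$ items. Let $\sum$ range over all its items, and let $\sum_1$ range over those of block $B_1$. Call the multiset *consistent* if:

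- **(C1)** each block $B\ne B_1$ contributes as many items as $B_1$;
- **(C2)** $\sum g_B(v_B)=0$ and $\sum h_B(v_B)=\sum_1\eta$;
- **(C3)** $\sum\eta=\ell\sum_1\eta$ and $\sum\|\eta\|_2^2=\ell\sum_1\|\eta\|_2^2$.

By (C1), a consistent multiset has exactly one item from each block, so it is a set and defines an assignment $v$. Let $\eta_1$ be the guess in block $B_1$. Then (C3) gives $\sum\|\eta-\eta_1\|_2^2=0$, so all guesses agree. By (C2), $v$ is feasible and the common guess is $h(v)$. Conversely, every feasible $v$ gives exactly one consistent multiset, and its cost is $\Phi(v,\lambda)$.

**Weights.** Conditions (C1)–(C3) form a list of equations $\sum f_i(\text{item})=0$, where $f_i$ is integer-valued and $|f_i|\le M_i$ for a positive integer $M_i$. There are:

- $\ell-1$ equations with $M_i=1$;
- at most $6k\kappa$ equations with $M_i=O(R)$;
- one equation with $M_i=O(R^2)$.

Put
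$$\mu_i=\prod_{i'<i}(\ell M_{i'}+1),\qquad \mu=\prod_i(\ell M_i+1),\qquad f=\sum_i\mu_if_i.$$
Then $|f|<\mu$ and $\mu=O(R^{6k\kappa+2})$. Over $\ell$ items, the sum of $f_i$ has absolute value at most $\ell M_i$. Reducing successively modulo $\ell M_1+1$, $\ell M_2+1$, and so on shows that $\sum f=0$ holds exactly when all the equations hold.

Give each item the weight $(\ell+1)\mu+f(\text{item})$, and set $W=\ell(\ell+1)\mu$. Every weight lies strictly between $\ell\mu$ and $(\ell+2)\mu$. Hence more than $\ell$ items weigh more than $W$, and fewer than $\ell$ items weigh less than $W$. The multisets of weight exactly $W$ are thus precisely the consistent ones.

Finally, $nW=O(R^{9k\kappa+2})$. For large $R$, this is at most $R^{12k\kappa}=|\Gamma|^{12\kappa}$. ∎

### 3.4 Group Problems and Gröbner Fans

**Corollary 3.6** (Group Problem)**.** *For every $C>0$ there are integers $M\ge2$, $w_1,\dots,w_n$ and $W$, and a line segment of positive cost vectors $c$, along which the problem*
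$$\min\{c\cdot x \;:\; w\cdot x\equiv W\pmod M,\ x\in\mathbb Z_{\ge0}^n\}$$
*has at least $(nM)^C$ distinct unique optima. Covering this segment requires at least $(nM)^C$ cones of the Gröbner fan of the ideal*
$$\mathcal I=\langle t^x-t^{x'} \;:\; w\cdot x\equiv w\cdot x'\pmod M\rangle\subseteq\mathbb Q[t_1,\dots,t_n],$$
*whose quotient ring has dimension at most $M$.*

*Proof.* Take the items and costs from the proof of Theorem 3.1 with exponent $2C$, and put $M=W+1$. Then $(nW)^{2C}\ge(nM)^C$. Choose a bounded interval containing all designated values of $\lambda$. Let $\nu>0$ bound every $|\operatorname{cost}_i(\lambda)|$ on this interval, and set
$$c_i(\lambda)=3\nu w_i+\operatorname{cost}_i(\lambda)\in[2\nu w_i,\,4\nu w_i].$$
A feasible $x$ has weight either $W$ or at least $2W+1$. Its cost is at most $4\nu W$ in the first case and more than $4\nu W$ in the second. So at the designated values, the unique optima are the ones found before.

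The monomials in one residue class are congruent modulo $\mathcal I$, which gives the dimension bound. Fix a maximal Gröbner cone. Reduction by its reduced Gröbner basis, which consists of binomials, takes every monomial of the class of $W$ to the same monomial. For any $c$ in the closed cone, no reduction step increases the $c$-weight. That monomial is therefore optimal throughout the cone, and no cone contains two of the designated cost vectors. ∎

## A Upper Bound for Unbounded Knapsack

Gusfield's recursion loses a factor $O(W)$ each time a solution is halved. In the unbounded problem, some optimal solution consists of only logarithmically many parts, so few halvings are needed.

**Theorem A.1** (Upper Bound)**.** *The function $K^\infty$ has at most*
$$\big(n(\lfloor\log W\rfloor+1)+1\big)\cdot(2W+2)^{\lceil\log\log(W+1)\rceil}$$
*pieces.*

*Proof.* Fix $\lambda$, and choose an optimal $x$ that is a vertex of the convex hull of the feasible integer vectors. Suppose two distinct integer vectors $y,y'$ with $0\le y,y'\le x$ have the same weight. Then both $x+(y-y')$ and $x-(y-y')$ are feasible, which is impossible at a vertex. So the integer vectors between $0$ and $x$ have distinct weights in $\{0,\dots,W\}$, and
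$$\prod_i(1+x_i)\le W+1.$$

Call $2^j$ copies of one item a *bundle* if their total weight is at most $W$. There are at most $m:=n(\lfloor\log W\rfloor+1)$ bundles. The binary expansion of $x_i$ has at most $\log(1+x_i)$ ones. Hence $x$ is a sum of at most $\log(W+1)$ bundles.

For $s\in\{0,\dots,W\}$, let $f_h(s,\lambda)$ be the largest profit of a multiset of at most $2^h$ bundles with total weight at most $s$. Each $f_0(s,\cdot)$ has at most $m+1$ pieces, and
$$f_{h+1}(s,\lambda)=\max_{0\le t\le s}\big(f_h(t,\lambda)+f_h(s-t,\lambda)\big).$$
A sum or maximum of convex piecewise linear functions has at most as many pieces as its terms have in total. Each step therefore multiplies the bound by at most $2(W+1)$. For $h=\lceil\log\log(W+1)\rceil$ we have $f_h(W,\cdot)=K^\infty$, and the theorem follows. ∎
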